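\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Proof}{\noindent\textsl{Proof}: }

\title[The DN determinant for rectifiable boundaries]{The determinant of the Dirichlet-to-Neumann map for surfaces with rectifiable boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillarmou and Guillop\'e expressed the determinant of the Dirichlet-to-Neumann map of a smooth compact surface through the boundary length and a Ruelle zeta function. We allow any conformal factor giving the boundary finite length. Their formula becomes an inequality, and we find exactly when equality holds. This needs no hypothesis if the determinant is regularized by a spectral cut-off. For the zeta regularization we assume a doubling condition, without which the criterion is false. For continuous conformal factors and for $C^1$ plane domains we compute the determinant: an explicit conformal anomaly appears at the H\"older exponent $1/2$.
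\end{abstract}

\maketitle

\section{Introduction}

Let $(\bar X,\bar g)$ be a smooth compact connected orientable surface with non-empty boundary. Its Dirichlet-to-Neumann (DN) map $\mc N$ sends $f\in C^\infty(\pl\bar X)$ to the outward normal derivative of the harmonic extension of $f$. Let ${\det}'(\mc N)$ be the zeta-regularized product of its non-zero eigenvalues. Guillarmou and Guillop\'e \cite[Th. 1.1, 1.2]{GG} showed that $\mc I(\bar X):={\det}'(\mc N)/\ell(\pl\bar X)$ depends only on the conformal class of $\bar g$, and they computed it. If the interior $X$ is conformal to $\Gamma\backslash\hh^2$, and $R_\Gamma(z)$ is the continuation of the product $\prod(1-e^{-z\ell(\gamma)})$ over primitive oriented closed geodesics, then
\begin{equation}\label{GG}
\mc I(\bar X)=\begin{cases}
1&\text{if }\chi(\bar X)=1,\\
\ell(\gamma)/\pi&\text{if }\chi(\bar X)=0,\ \Gamma=\cjg\gamma\cjd,\\
\big[(2\pi z)^{\chi(\bar X)-1}R_\Gamma(z)\big]_{|z=0}/\chi(\bar X)&\text{if }\chi(\bar X)<0.
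\end{cases}
\end{equation}
The first case is due to Edward and Wu \cite{EW}. The invariant $\mc I$ has since been studied under degeneration \cite{We,JW}, and expressed through periods of the double when the boundary is connected \cite{KK} or the surface is planar \cite{KKN}. In these works the boundary is smooth. The effect of corners on some related determinants is studied by Kalvin \cite{Ka1,Ka2}, and Weyl's law for $\mc N$ on Lipschitz and rougher boundaries is proved by Karpukhin, Lagac\'e and Polterovich \cite{KLP}.

The product $\ell(\pl\bar X)\mc I(\bar X)$ makes sense as soon as the boundary has finite length. Our aim is to decide when it is the determinant, and to find what replaces it otherwise.

We call \emph{boundary factor} any measurable $\om:\pl\bar X\to\rr$ with $e^\om$ integrable. It plays the role of the boundary value of the conformal factor in $e^{2\om}\bar g$. We set $\mu=e^\om d\ell$, where $d\ell$ is the arclength of $\bar g$, and $\ell_\om=\mu(\pl\bar X)$. The new DN map is $\mc N_\om=e^{-\om}\mc N$, and its eigenvalues $0=\sigma_0\leq\sigma_1\leq\dots$ are defined by
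\[
\sigma_k=\inf_{\substack{E\subset C^\infty(\pl\bar X)\\ \dim E=k+1}}\ \sup_{f\in E\setminus 0}\frac{\int \mc Nf\,\bar f\,d\ell}{\int|f|^2\,d\mu}.
\]
By the theorems of Koebe and of F. and M. Riesz, this covers every plane domain bounded by finitely many disjoint rectifiable Jordan curves. For Lipschitz domains the $\sigma_k$ are the usual Steklov eigenvalues, see \cite{KLP}.

Regularity will be measured in the new arclength. Parametrize each component $\Sigma_1,\dots,\Sigma_q$ of $\pl\bar X$ by $x\in\TT=\rr/2\pi\zz$ with $dx$ proportional to $\mu$. For $f\in L^2(\mu)$ put
\[
\hat f_j(n)=\frac1{2\pi}\int_{\Sigma_j}fe^{-inx}dx,\qquad E_f(N)=\sum_{j=1}^q\sum_{|n|\leq N}|n|\,|\hat f_j(n)|^2 .
\]
Any condition on $E_f$ is understood to include $f\in L^2(\mu)$. We say that $\om$ is \emph{quasisymmetric} if the ratio of the $\bar g$-lengths of two adjacent arcs of equal $\mu$-length is bounded, and \emph{symmetric} if this ratio tends to $1$ uniformly as the arcs shrink. Continuous factors are symmetric. Bounded factors are quasisymmetric, and so are the factors of Lipschitz or chord-arc domains \cite[Ch. 7]{Po}.

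There are two standard ways to regularize $\prod\sigma_k$. The first uses the large $\la$ behaviour of a Fredholm determinant, as in Voros \cite{V}. Let
\[
F_\om(\la)=\prod_{k\geq1}\Big(1+\frac{\la^2}{\sigma_k^2}\Big)\in[1,\infty],\qquad D_\om(\la)=\frac{e^{\la\ell_\om/2}}{\la\,F_\om(\la)^{1/2}},\qquad \la>0 .
\]
For smooth $\om$, $D_\om(\la)$ tends to ${\det}'(\mc N_\om)$ as $\la\to\infty$ (see Section 2). In general we have the following complete answer.

\begin{theo}\label{cutoff}
For every boundary factor $\om$,
\[\limsup_{\la\to\infty}D_\om(\la)\leq\ell_\om\,\mc I(\bar X),\]
with $\mc I(\bar X)$ given by \eqref{GG}. Moreover:
\begin{itemize}
\item[(i)] $D_\om(\la)\to\ell_\om\,\mc I(\bar X)$ if and only if $E_\om(2N)-E_\om(N)\to0$;
\item[(ii)] $\liminf D_\om(\la)>0$ if and only if $\om$ is quasisymmetric and $E_\om(2N)-E_\om(N)$ is bounded.
\end{itemize}
\end{theo}

The condition in (i) says that $\om$, as a function of $x$, lies in the closure of $C^\infty$ in the Besov space $B^{1/2}_{2,\infty}$.

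The second regularization is the one of \cite{GG}. We call $\om$ \emph{regular} if $\zeta_\om(s)=\sum_{k\geq1}\sigma_k^{-s}$ converges for $\Re(s)>1$ and $\zeta_\om(s)-\ell_\om/(\pi(s-1))$ extends holomorphically to $\Re(s)>0$. We say that the determinant exists if $\om$ is regular and the limit
\begin{equation}\label{defdet}
{\det}'(\mc N_\om):=\lim_{s\downarrow0}\exp\Big(-\frac{\zeta_\om(s)+1}{s}\Big)
\end{equation}
exists. A finite non-zero limit means that $\zeta_\om(0^+)=-1$ and ${\det}'(\mc N_\om)=e^{-\pl_s\zeta_\om(0)}$, the derivative being taken from the right.\footnote{The value $-1$ is that of the smooth case. It is also the only one for which $e^{-\pl_s\zeta_\om(0)}$ scales like $\ell_\om$ when a constant is added to $\om$.}

\begin{theo}\label{zeta}
If ${\det}'(\mc N_\om)$ exists, then ${\det}'(\mc N_\om)\leq\ell_\om\,\mc I(\bar X)$. If $\om$ is quasisymmetric, then the determinant exists and equals $\ell_\om\,\mc I(\bar X)$ if and only if
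\[E_\om(N)=o(\log N).\]
This criterion is false for general boundary factors.
\end{theo}

For symmetric factors we can compute the determinant whenever it is non-zero. We write
\[\mc E(f):=\lim_{N\to\infty}\frac{E_f(N)}{\log N}.\]

\begin{theo}\label{anomaly}
Let $\om$ be symmetric, for instance continuous. Then ${\det}'(\mc N_\om)$ exists and is non-zero if and only if $\mc E(\om)$ exists and is finite. In that case
\[
\frac{{\det}'(\mc N_\om)}{\ell_\om}=\mc I(\bar X)\,\exp\Big(-\frac{\pi^2-4}{16}\,\mc E(\om)\Big).
\]
\end{theo}

For plane domains, the anomaly can be read off the boundary without computing a conformal map.

\begin{theo}\label{C1}
Let $\Omega\subset\cc$ be a bounded domain whose boundary is a finite disjoint union of $C^1$ Jordan curves. Orient each curve counterclockwise and write its unit tangent as $e^{i(x+\vartheta(x))}$, with $\vartheta$ continuous and $x\in\TT$ proportional to arclength. Then the determinant of the DN map $\mc N_\Omega$ exists and is non-zero if and only if $\mc E(\vartheta)$ exists and is finite. In that case
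\[
\frac{{\det}'(\mc N_\Omega)}{\ell(\pl\Omega)}=\mc I(\bar\Omega)\,\exp\Big(-\frac{\pi^2-4}{16}\,\mc E(\vartheta)\Big).
\]
\end{theo}

Thus the Guillarmou--Guillop\'e formula holds for $C^{1,\beta}$ domains when $\beta>1/2$, since $E_\vartheta$ is then bounded. It fails for $\beta=1/2$: we show in the Appendix that ${\det}'(\mc N_\Omega)/\ell(\pl\Omega)$ takes every value in $(0,1]$ on simply connected $C^{1,1/2}$ domains.
\medskip

The pseudo-differential and scattering methods of \cite{GG} are not available here. In Section 2 we use instead that, on the disc, $\mc N_\om$ is the tangential derivative composed with the Hilbert transform. This factorization underlies the work of Hersch, Payne and Schiffer \cite{HPS}, and Korikov and Kokotov \cite{KK} apply it to the smooth determinant. It shows that the $1/\sigma_k$ are the singular values of an operator with eigenvalues $\pm1,\pm\frac12,\dots$. The error in the formula is then a non-negative \emph{defect}, which measures how far this operator is from being normal. In Section 3 we estimate the defect from both sides, using the Beurling--Ahlfors extension \cite{BA} and the symplectic action of quasisymmetric maps on $H^{1/2}$ of Nag and Sullivan \cite{NS}. Section 4 treats $C^1$ domains.
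\medskip

\textsl{Remark 1:} For smooth simply connected domains of perimeter $2\pi$, Jollivet and Sharafutdinov \cite{JS} proved that $\zeta_\om(s)$ is at least twice the Riemann zeta function for real $s$. The positivity of the defect gives this back for $0<s<2$. The quadratic form which produces the constant $(\pi^2-4)/16$ corresponds to the second variation of $\zeta_\om$ at the disc, for which see \cite[Sec. 3]{JS}. Logarithmic means such as $\mc E$ also occur in Dixmier traces of products of Hankel operators with $C^{1/2}$ symbols \cite{GiGo}.
\medskip

\textsl{Remark 2:} If $\om$ is not symmetric, we do not have a closed formula for the anomaly. If it is not quasisymmetric, we do not have an explicit criterion for equality in the zeta regularization. In these cases the determinant is only given, by \eqref{master} below, as a mean value of the defect.

\section{Computation of ${\det}'(\mc N_\om)$ using the Hilbert transform}

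We begin with the unit disc, normalized by $\ell_\om=2\pi$. The circle carries two coordinates, the angle $\theta$ and the arclength $x$ of $\mu$. They are related by
\[\theta=\varphi(x),\qquad \varphi'=e^w,\qquad w:=-\om,\]
where $\varphi$ and $\varphi^{-1}$ are absolutely continuous. We write $\nu=e^wdx=d\theta$. The Fourier coefficients of $f$ are denoted by $c_n(f)$ in the variable $\theta$, and by $\hat f(n)$ in the variable $x$. Let $\mc H=H^{1/2}(d\theta)/\cc$, with norm
\[\|f\|^2=\sum|n|\,|c_n(f)|^2 .\]
Then $2\pi\|f\|^2$ is the Dirichlet integral of the harmonic extension of $f$. The Hilbert transform $H$, given by $c_n(Hf)=\sgn(n)c_n(f)$, is a unitary involution of $\mc H$. We define the \emph{defect}
\[\delta(\la):=\log F_\om(\la)-2\log\frac{\sinh\pi\la}{\pi\la}.\]
It vanishes for $\om=0$, and it is identically $+\infty$ unless $\sum\sigma_k^{-2}<\infty$. For the facts on Fredholm determinants used below, see \cite[Ch. 3]{Si}.

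\begin{prop}\label{defect}
Assume $\sum_{k\geq1}\sigma_k^{-2}<\infty$. For $\la>0$, the operator $U_\la$ defined by
\[\widehat{U_\la f}(k)=u_k\hat f(k),\qquad u_k=\frac{k-i\la}{k+i\la},\]
is bounded and invertible on $\mc H$, and $U_\la^*U_\la-1$ is Hilbert--Schmidt. If $v_n$ are the eigenvalues of $U_\la^*U_\la$, then
\begin{equation}\label{deltav}
\delta(\la)=\frac12\sum_n\log\Big(1+\frac{(v_n-1)^2}{4v_n}\Big).
\end{equation}
In particular $\delta(\la)\geq0$ and $\|U_\la\|\leq2e^{\delta(\la)}$.
\end{prop}

\Proof Since $\sigma_1>0$, we have $\sum_{k\neq0}|\hat f(k)|^2\leq\sigma_1^{-1}\|f\|^2$ for $f$ smooth in $\theta$. The measures $dx$ and $d\theta$ have the same null sets, so by density $H^{1/2}(d\theta)$ embeds continuously in $L^2(dx)$. Define $K$ on $\mc H$ by
\[\cjg Kf,g\cjd=\sum_{k\neq0}\hat f(k)\overline{\hat g(k)}.\]
By the min-max principle, $K$ is Hilbert--Schmidt with eigenvalues $1/\sigma_k$. Put $T=HK$, so that $T^*T=K^2$.

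Take $f\in\mc H$ with $\hat f(0)=0$, and let $g$ be a periodic solution of $-i\,dg/dx=f$. Integration by parts gives
\[n\,c_n(g)=\frac1{2\pi}\int fe^{-in\theta}dx=\cjg Kf,e^{in\theta}\cjd=|n|\,c_n(Kf).\]
Hence $g=Tf$, that is
\begin{equation}\label{T}
\widehat{Tf}(k)=\hat f(k)/k,\qquad k\neq0.
\end{equation}
It follows that the non-zero eigenvalues of $T$ are algebraically simple and of the form $1/k$. All these values occur, because $T$ is compact and $f\mapsto\hat f(k)$ is a non-zero eigenvector of its transpose. By Lidskii's theorem,
\[\det(1+\la^2T^2)=\prod_{k\neq0}\Big(1+\frac{\la^2}{k^2}\Big)=\Big(\frac{\sinh\pi\la}{\pi\la}\Big)^2.\]

The operators $A_\pm=1\pm i\la T$ are invertible, and $U_\la=A_-A_+^{-1}$. Set
\[S=(1+\la^2T^*T)^{1/2},\qquad W=i\la S^{-1}(T-T^*)S^{-1}.\]
Then $W$ is self-adjoint and Hilbert--Schmidt, and $A_\pm^*A_\pm=S(1\pm W)S$, so $\|W\|<1$. We also have
\[|\det(1+\la^2T^2)|^2=\det(1+\la^2T^*T)^2\,\det(1-W^2).\]
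Indeed, for any $T$ of finite rank both sides equal $\det(A_+^*A_+)\det(A_-^*A_-)$, and both are continuous in $T$ for the Hilbert--Schmidt norm. Therefore $2\delta(\la)=-\log\det(1-W^2)$.

Finally, $(1+W)^{1/2}SA_+^{-1}$ is unitary and conjugates $U_\la^*U_\la$ to $(1-W)(1+W)^{-1}$. If $v=(1-y)/(1+y)$, then $(1-y^2)^{-1}=1+(v-1)^2/4v$. This proves \eqref{deltav}. The bound on $\|U_\la\|$ follows from $1+(v-1)^2/4v\geq v/4$.
\qed\medskip

The defect at $\la$ controls the distortion of $\varphi$ at the scale $1/\la$.

\begin{lem}\label{doubling}
There is an absolute constant $C$ with the following property. If $J_1,J_2,J_3$ are consecutive arcs, in either direction, of $x$-length $t\leq1$ and with $\nu(J_1\cup J_2\cup J_3)\leq\pi$, then
\[\log\frac{\nu(J_2)}{\nu(J_1)}\leq Ce^{2\delta(1/t)}.\]
In particular $\om$ is quasisymmetric if $\delta$ is bounded on $[1,\infty)$.
\end{lem}

\Proof We may assume that $\delta$ is finite and that the left side, denoted by $\rho$, is positive. Let $\la=1/t$, $f\in\mc H$ and $g=\frac12(1+U_\la)f$. Then $i\la Tg=\frac12(1-U_\la)f$, so
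\[\sum_k\frac{k^2}{k^2+\la^2}|\hat f(k)|^2=\cjg Kg,g\cjd\leq\|Tg\|\,\|g\|\leq4te^{2\delta(\la)}\|f\|^2.\]
Consequently $\int|f(x+2t)-f(x)|^2dx\leq Cte^{2\delta(\la)}\|f\|^2$. Let $\theta_0$ be the common endpoint of $J_1$ and $J_2$, and take
\[f=\min\Big(\rho,\ \log^+\frac{\nu(J_2)}{\operatorname{dist}(\theta,\theta_0)}\Big).\]
Then $f=\rho$ on $J_1$ and $f=0$ on $J_3$. View the punctured disc as a flat half-cylinder and extend $f$ radially around $\theta_0$. This extension has Dirichlet integral $\pi\rho$, so $\|f\|^2\leq\rho/2$. We obtain $t\rho^2\leq Cte^{2\delta(\la)}\rho$.
\qed\medskip

We return to a general surface. Let $\ell_j=\mu(\Sigma_j)$, and identify $\Sigma_j$ with the unit circle by an angle $\theta$ proportional to the arclength of $\bar g$. After adding a constant, $\om|_{\Sigma_j}$ is a normalized boundary factor of the disc. We denote its defect by $\delta_j$. For a function $h$ on $[1,\infty)$ we write
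\[\cjg h\cjd_s:=s\int_1^\infty h(\la)\la^{-s-1}d\la .\]

\begin{prop}\label{reduction}
If one of the $\delta_j$ is infinite, then $D_\om=0$. Otherwise, as $\la\to\infty$,
\begin{equation}\label{Ddelta}
\log D_\om(\la)=\log\big(\ell_\om\mc I(\bar X)\big)-\frac12\sum_{j=1}^q\delta_j\Big(\frac{\ell_j\la}{2\pi}\Big)+o(1).
\end{equation}
The factor $\om$ is regular if and only if $\cjg\delta_j\cjd_s<\infty$ for all $j$ and all $s>0$. In that case, as $s\downarrow0$,
\begin{equation}\label{master}
-\frac{\zeta_\om(s)+1}{s}=\log\big(\ell_\om\mc I(\bar X)\big)-\Big(\frac12+o(1)\Big)\sum_{j=1}^q\cjg\delta_j\cjd_s+o(1).
\end{equation}
\end{prop}

\Proof As above, $F_\om$ is finite if and only if the form $\int|f|^2d\mu$ is Hilbert--Schmidt on $H^{1/2}(\pl\bar X)$. This can be tested on each component, which gives the first claim. Assume it holds, and consider the squared Hilbert norms on $H^{1/2}(\pl\bar X)$
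\[
a_1(f)=\int\mc Nf\,\bar f\,d\ell+\frac1{\ell_\om}\Big|\int f\,d\mu\Big|^2,\qquad
a_0(f)=\sum_j\Big(2\pi\|f|_{\Sigma_j}\|^2+\frac1{\ell_j}\Big|\int_{\Sigma_j}f\,d\mu\Big|^2\Big).
\]
The operator $\mc N$ differs from the square root of the Laplacian of $(\pl\bar X,d\ell)$ by a smoothing operator (see \cite{LU,GPPS}). Hence $a_1(f,g)=a_0((1+Q)f,g)$ with $Q$ of trace class.

Let $a_1^0$ be the form $a_1$ for $\om=0$, and $\ell^0=\ell(\pl\bar X)$. Then $a_1(f)=a_1^0(Rf)$, where $Rf-f$ is the constant determined by
\[(\ell^0)^{-1/2}\int Rf\,d\ell=\ell_\om^{-1/2}\int f\,d\mu .\]
Here $\det R=R1=(\ell_\om/\ell^0)^{1/2}$. The same argument applies to each term of $a_0$. Thus
\begin{equation}\label{detQ}
\det(1+Q)=\frac{c\,\ell_\om}{\ell_1\cdots\ell_q},\qquad\text{with $c>0$ independent of $\om$.}
\end{equation}

Let $K_0$ and $K_1=(1+Q)^{-1}K_0$ represent $\int|f|^2d\mu$ with respect to $a_0$ and $a_1$. Then
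\[\det(1+Q)^2\det(1+\la^2K_1^2)=\det(1+\la^2K_0^2)\prod_\pm\det\big(1+Q(1\pm i\la K_0)^{-1}\big).\]
For self-adjoint $K_0$ of finite rank this follows from $(1+Q)(1\pm i\la K_1)=1+Q\pm i\la K_0$, and it extends by continuity. Since $K_0$ is injective, $(1\pm i\la K_0)^{-1}\to0$ strongly, so the last product tends to $1$ as $\la\to\infty$. On the other hand,
\begin{align*}
\det(1+\la^2K_1^2)&=(1+\la^2)F_\om(\la),\\
\det(1+\la^2K_0^2)&=(1+\la^2)^q\prod_je^{\delta_j(\ell_j\la/2\pi)}\Big(\frac{\sinh(\ell_j\la/2)}{\ell_j\la/2}\Big)^2.
\end{align*}
With \eqref{detQ}, this gives \eqref{Ddelta} with $c$ in place of $\mc I(\bar X)$.

For $0<s<2$ one has $\int_0^\infty\log(1+\la^2/\sigma^2)\la^{-s-1}d\la=\pi\sigma^{-s}/(s\sin\frac{\pi s}2)$. Summing over $\sigma=\sigma_k$, we find for $1<s<2$
\begin{equation}\label{mellin}
\frac{\pi\,\zeta_\om(s)}{s\sin\frac{\pi s}2}=\int_0^1\log F_\om(\la)\,\la^{-s-1}d\la+\frac{\ell_\om}{s-1}-\frac2{s^2}-\frac2s\cjg\log D_\om\cjd_s ,
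\end{equation}
the two sides being infinite together. The first integral is holomorphic for $\Re(s)<2$, and $-2\log D_\om$ is the sum of $\sum_j\delta_j(\ell_j\la/2\pi)\geq0$ and of a bounded function on $[1,\infty)$. By Landau's theorem \cite[Ch. II]{Wi}, the Laplace transform of a non-negative function is singular at its abscissa of convergence. This gives the criterion for regularity.

For regular $\om$, \eqref{mellin} continues to $0<s<1$ and yields
\[-\frac{\zeta_\om(s)+1}s=(1+O(s^2))\cjg\log D_\om\cjd_s+O(s).\]
This is \eqref{master} with $c$ in place of $\mc I(\bar X)$. For $\om=0$ all the defects vanish, so ${\det}'(\mc N)=c\,\ell(\pl\bar X)$ and $c=\mc I(\bar X)$.
\qed\medskip

In particular, if $D_\om(\la)$ has a non-zero limit, then ${\det}'(\mc N_\om)$ exists and equals this limit.

\section{Computation of the defect using the Beurling--Ahlfors extension}

We work on one boundary component, with the notation of the disc, and we assume that $\om$ is quasisymmetric. Constants may depend on $\om$. As for any doubling measure, there is $\alpha\in(0,1]$ such that for all intervals $J'\subset J$
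\begin{equation}\label{holder}
C^{-1}(|J'|/|J|)^{1/\alpha}\leq\nu(J')/\nu(J)\leq C(|J'|/|J|)^\alpha .
\end{equation}
By the theorem of Beurling and Ahlfors \cite{BA}, the map
\[\Phi(x,t)=\int_0^1\Big(\frac{\varphi(x+t\tau)+\varphi(x-t\tau)}2,\ \varphi(x+t\tau)-\varphi(x-t\tau)\Big)d\tau\]
is a quasiconformal $C^1$ diffeomorphism of the upper half-plane with boundary value $\varphi$. It descends to the half-cylinder $\mc C=\TT\times(0,\infty)$. Quasiconformal maps change Dirichlet integrals by bounded factors, so the norm of $\mc H$ is equivalent to
\[\|f\|_0^2=\sum|k|\,|\hat f(k)|^2 ,\]
see also \cite{NS}. In particular $\sigma_k\asymp k$ and $\delta$ is finite. We write
\[\cjg f,g\cjd=\cjg Gf,g\cjd_0,\qquad G=1+B,\]
with $G$ positive and invertible.

From now on, adjoints and norms of operators on $\mc H$ refer to $\|\cdot\|_0$, for which $U_\la$ is unitary. Matrices $Q_{jk}=\cjg Qe_k,e_j\cjd_0$ are taken in the orthonormal basis $e_k=|k|^{-1/2}e^{ikx}$, $k\neq0$. For $m\geq0$, $\Pi_m$ is the projection on the $e_k$ with $2^m\leq|k|<2^{m+1}$. For a sequence $y=(y_n)_{n\neq0}$ we put
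\[[y]_m=\Big(\sum_{2^m\leq|n|<2^{m+1}}|n|\,|y_n|^2\Big)^{1/2}.\]
Our goal is to compare the two sequences
\[d_m=\delta(2^m)^{1/2},\qquad b_m=[\hat w]_m,\]
where $b_m=\infty$ if $w\notin L^2(dx)$. A sequence is \emph{subexponential} if it is $O(2^{\eps m})$ for every $\eps>0$. We shall use repeatedly that
\begin{equation}\label{ujk}
\big|[Q,U_\la]_{jk}\big|=|u_j-u_k|\,|Q_{jk}|,\qquad|u_j-u_k|^2=\frac{4\la^2(j-k)^2}{(j^2+\la^2)(k^2+\la^2)}.
\end{equation}

\begin{lem}\label{commutator}
For $2^m\leq\la\leq2^{m+1}$ we have
\[\delta(\la)^{1/2}\asymp\|[B,U_\la]\|_\HS\asymp d_m,\qquad\|B\Pi_m\|_\HS\leq Cd_m.\]
If $B$ is compact, then $(8\delta(\la))^{1/2}=(1+o(1))\|[B,U_\la]\|_\HS+o(1)$ as $\la\to\infty$.
\end{lem}

\Proof The adjoint of $U_\la$ for the original norm is $G^{-1}U_\la^{-1}G$. So the numbers $v_n-1$ are the eigenvalues of the self-adjoint operator $G^{-1/2}X_\la G^{-1/2}$, where $X_\la=U_\la^{-1}[B,U_\la]$. The $v_n$ stay in a fixed compact subset of $(0,\infty)$. The two equivalences now follow from \eqref{deltav} and \eqref{ujk}.

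Define $H_0$ by $H_0e_k=\sgn(k)e_k$. By \eqref{T},
\[\cjg Hf,Tg\cjd=\cjg f,Kg\cjd=\cjg H_0f,Tg\cjd_0 .\]
As $T$ has dense range, $GH=H_0$. Since $H$ and $H_0$ are involutions, we get
\begin{equation}\label{symplectic}
H=H_0G,\qquad H_0GH_0=G^{-1}.
\end{equation}
Thus $Y=(G-1)(G+1)^{-1}$ anticommutes with $H_0$, which means that $Y_{jk}=0$ for $jk>0$. If $jk<0$ and $\la=2^m\leq|k|<2^{m+1}$, then $(j-k)^2\geq j^2+\la^2$, so $|u_j-u_k|^2\geq4/5$. Hence $\|Y\Pi_m\|_\HS\leq2\|[Y,U_\la]\|_\HS$. The bound on $B\Pi_m$ follows from
\[B=(G+1)Y,\qquad[Y,U_\la]=2(G+1)^{-1}[B,U_\la](G+1)^{-1}.\]

Suppose that $B$ is compact. Since $U_\la^{\pm1}\to-1$ strongly, $\|X_\la\|\to0$. So $v_n\to1$ uniformly in $n$, and $8\delta(\la)=(1+o(1))\|G^{-1/2}X_\la G^{-1/2}\|^2_\HS$. Write $G^{-1/2}-1$ as the sum of a finite rank operator and an operator of norm at most $\eps$. This gives
\[\|G^{-1/2}X_\la G^{-1/2}-X_\la\|_\HS\leq C\eps\|X_\la\|_\HS+C_\eps\|X_\la\|,\]
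and the last claim follows.
\qed\medskip

Next we recover $w$ from $B$ by restricting a kernel to the diagonal. For a bounded self-adjoint operator $Q$, and for $M\geq0$ and $n\neq0$, set
\[\beta_M(Q)=\sum_{m\leq M}\|\Pi_mQ\Pi_M\|_\HS,\qquad\tau_n(Q)=-\sum_{j-k=n,\ jk\neq0}\frac{\sgn(jk)}{2|jk|^{1/2}}\,Q_{jk}.\]

\begin{lem}\label{trace}
We have
\begin{equation}\label{taubound}
[\tau(Q)]_p\leq C\sum_{M\geq p-1}2^{(p-M)/2}\beta_M(Q),
\end{equation}
even if the terms of $\tau_n(Q)$ are replaced by their moduli. There is $f_0\in\mc H$ such that, if $\beta_M(B)$ is subexponential, then $w\in L^2(dx)$ and
\begin{equation}\label{wtau}
\hat w(n)=\tau_n(B)+\hat f_0(n),\qquad n\neq0.
\end{equation}
\end{lem}

\Proof Consider a block $\Pi_mQ\Pi_M$ with $m\leq M$, or its adjoint. It contributes only to $|n|<2^{M+2}$. For each $n$ it has at most $2^{m+1}$ entries with $j-k=n$, and they satisfy $|jk|\geq2^{m+M}$. By Cauchy--Schwarz, its contribution to $\tau(Q)$ has $\ell^2$ norm at most $2^{-M/2}\|\Pi_mQ\Pi_M\|_\HS$. Summing over the blocks gives \eqref{taubound}.

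By \eqref{holder}, the symmetric function
\[L(x,y)=\log\Big|\frac{e^{i\varphi(x)}-e^{i\varphi(y)}}{e^{ix}-e^{iy}}\Big|\]
has at most logarithmic growth at the diagonal, so it lies in $L^2(\TT^2)$. For $f$ smooth in $x$ we have $in\,c_n(f)=\frac1{2\pi}\int f'e^{-in\varphi}dx$. Since $\sum_{n\neq0}e^{in\theta}/|n|=-2\log|e^{i\theta}-1|$, we obtain for $f,g$ smooth in $x$
\[\cjg f,g\cjd=-\frac1{2\pi^2}\iint f'(x)\overline{g'(y)}\log|e^{i\varphi(x)}-e^{i\varphi(y)}|\,dx\,dy .\]
Subtracting the same formula for $\varphi=\mathrm{Id}$, we find the Fourier coefficients of $L$:
\[\hat L(j,-k)=-\frac{\sgn(jk)}{2|jk|^{1/2}}B_{jk},\qquad jk\neq0.\]
For $n\neq0$ we also have $\hat L(n,0)+\hat L(0,n)=\hat f_0(n)$, where
\[f_0(x)=\frac1\pi\int\log|e^{i\varphi(x)}-e^{i\varphi(y)}|\,dy .\]
This function satisfies $c_n(f_0)=-c_n(e^\om)/|n|$. Now $e^\om\in H^{-1/2}(d\theta)$, because $H^{1/2}(d\theta)$ embeds in $L^2(dx)$. So $f_0\in\mc H$.

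Suppose that $\beta_M(B)$ is subexponential. By \eqref{taubound}, the sequence $\sum_k|\hat L(n+k,-k)|$, $n\neq0$, is square summable. For almost every $t$, the $n$-th Fourier coefficient of $x\mapsto L(x,x+t)$ is $\sum_k\hat L(n+k,-k)e^{-ikt}$. Let $t\to0$ through such values. Then $L(x,x+t)$ converges in $L^2(dx)/\cc$ to the function whose coefficients are the right side of \eqref{wtau}. It also converges almost everywhere to $\log\varphi'(x)=w(x)$.
\qed\medskip

Upper bounds on $B$ come from the extension $\Phi$. On $\mc C$ define the matrix functions
\[A=\det(d\Phi)\,(d\Phi)^{-1}\,{}^t(d\Phi)^{-1},\qquad V=A-1 .\]
Then $A$ is symmetric, bounded and uniformly positive, with $\det A=1$. Let $\mc L=L^2(\mc C,\frac{dx\,dt}{2\pi};\cc^2)$, and let $\mc L_0$ be the closure of $\nabla C_0^\infty(\mc C)$ in $\mc L$. The gradient of the harmonic extension in the variables $(x,t)$ is an isometry $\mc P$ from $(\mc H,\|\cdot\|_0)$ into $\mc L_0^\perp$:
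\begin{equation}\label{poisson}
\mc Pe_k=|k|^{1/2}e^{ikx-|k|t}\,(i\sgn k,\,-1).
\end{equation}
For $\xi\in\mc L$, let $Z\xi$ be the unique element of $\mc L_0$ such that $AZ\xi-\xi\perp\mc L_0$. The operator $Z$ is bounded and self-adjoint.

\begin{lem}\label{schur}
We have $B=\mc P^*(V-VZV)\mc P$. There is $\kappa\in(0,\frac14]$ such that $\|t^\kappa Z\xi\|\leq C\|t^\kappa\xi\|$ for all $\xi\in\mc L$.
\end{lem}

\Proof Pulling back the Dirichlet principle by $\Phi$ gives
\[\|f\|^2=\min_{\xi\in\mc L_0}\cjg A(\mc Pf+\xi),\mc Pf+\xi\cjd .\]
The minimizer is $\xi=-ZA\mc Pf=-ZV\mc Pf$, and the formula for $B$ follows.

Write $Z\xi=\nabla u$ with $u=0$ at $t=0$, and let $\chi=\min(t,R)^\kappa$, so that $|\chi'|\leq\kappa\chi/t$. Hardy's inequality gives
\[\|\chi u/t\|\leq2\|\pl_t(\chi u)\|\leq2\|\chi\nabla u\|+2\kappa\|\chi u/t\|,\]
hence $\|\chi u/t\|\leq4\|\chi\nabla u\|$. Pairing $A\nabla u-\xi$ with $\nabla(\chi^2u)\in\mc L_0$, we get
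\[\|\chi\nabla u\|^2\leq C\kappa\|\chi\nabla u\|^2+C\|\chi\xi\|\,\|\chi\nabla u\|,\]
with $C$ independent of $\kappa$ and $R$. Choose $\kappa$ small and let $R\to\infty$.
\qed\medskip

To keep track of nearby scales we use frequency envelopes, in the sense of Tao \cite{Ta}. Fix $a=\min(\alpha,\kappa)/4$. For a non-negative subexponential sequence $(z_m)_{m\geq0}$, put $z_{-1}=1$ and
\[z_m^*=\sup_{r\geq-1}2^{-a|m-r|}z_r .\]
Then $z^*$ is subexponential, $z_m\leq z_m^*$ and $z_m^*\leq2^{a|m-r|}z_r^*$. If $z$ is bounded, or tends to $0$, the same holds for $z^*$. Bounding the supremum by a sum gives
\begin{equation}\label{envelope}
\sum_{m\geq0}2^{-sm}(z_m^*)^2\leq C\Big(1+\sum_{m\geq0}2^{-sm}z_m^2\Big),\qquad0\leq s\leq a .
\end{equation}
We also note a consequence of Parseval's formula, valid for any $w\in L^2(dx)$. If $2^{-r-1}<t\leq2^{-r}$ with $r\geq0$, then
\begin{equation}\label{modulus}
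\sup_{|h|\leq t}\int|w(x+h)-w(x)|^2dx\leq Ct\sum_m2^{-|m-r|}b_m^2 .
\end{equation}

\begin{lem}\label{Vbound}
If $b$ is subexponential, then for all $t>0$ and $m\geq0$,
\[\|V(\cdot,t)\|_{L^2(\TT)}\leq Ct^{1/2}\max\big(2^mt,(2^mt)^{-1}\big)^a\,b_m^*.\]
If $\om$ is symmetric, then $\|V(\cdot,t)\|_{L^\infty}\to0$ as $t\to0$.
\end{lem}

\Proof Let $J=[x-t,x+t]$. The entries of $d\Phi(x,t)$ are the integrals of $e^{w(x+t\tau)}$ over $\tau\in[-1,1]$ against the functions $\frac12,\frac\tau2,\sgn\tau,|\tau|$. If $e^w$ is constant on $J$, then $d\Phi$ is a scalar matrix and $V=0$.

If $\om$ is symmetric, each dyadic subinterval of $J$ of a fixed generation carries asymptotically its proportional share of $\nu(J)$, uniformly in $x$. Hence $2t\,d\Phi/\nu(J)\to1$ uniformly, which proves the second claim.

In general, $2t\,d\Phi/\nu(J)=1+O(\Theta)$, where
\[\Theta(x,t)=\inf_{c\in\rr}\frac1{\nu(J)}\int_J|e^w-c| .\]
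Since $V$ is bounded, $|V|\leq C\Theta$. Let $2^{-r-1}<t\leq2^{-r}$ with $r\geq0$. Put $t_l=2^{-l}t$, and let $w_l(y)$ be the mean of $w$ on $[y-t_l,y+t_l]$. By Jensen's inequality and \eqref{holder},
\[\int_Je^{w_l}\leq C\nu(J),\qquad\sup_Je^{w_l}\leq C2^{-\alpha l}\nu(J)/t_l .\]
Therefore $\|e^{w_l}\|_{L^2(J)}\leq C2^{-\alpha l/2}t_l^{-1/2}\nu(J)$. Take $c=e^{w_0(x)}$, and use that $w_l\to w$ almost everywhere and that $|e^y-e^z|\leq|y-z|(e^y+e^z)$. By Cauchy--Schwarz,
\[\Theta(x,t)\leq Ct^{-1/2}\|w_0-w_0(x)\|_{L^2(J)}+C\sum_{l\geq0}2^{-\alpha l/2}t_l^{-1/2}\|w_{l+1}-w_l\|_{L^2(J)} .\]
We take the $L^2$ norm in $x$ and apply \eqref{modulus}, whose right side is at most $Ct(b_r^*)^2$. This gives
\[\|\Theta(\cdot,t)\|_{L^2}\leq Ct^{1/2}\sum_{l\geq0}2^{-\alpha l/2}b^*_{r+l}\leq Ct^{1/2}b_r^* .\]
The first claim follows for $t\leq1$. For $t>1$ it holds because $V$ is bounded and $b_m^*\geq2^{-a(m+1)}$.
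\qed\medskip

Let $V_0$ be the trace-free part of $V$, and split
\[B=B_1+B_2,\qquad B_1=\mc P^*V_0\mc P,\qquad B_2=\mc P^*\big(\tfrac12\operatorname{tr}V-VZV\big)\mc P .\]

\begin{lem}\label{blocks}
There is a bounded sequence $\eta_M$, tending to $0$ if $\om$ is symmetric, such that for $m\leq M$
\begin{equation}\label{opblock}
\|\Pi_mB\Pi_M\|\leq C\eta_M2^{-\kappa(M-m)} .
\end{equation}
In particular $B$ is compact if $\om$ is symmetric. If $b$ is subexponential, then also
\begin{equation}\label{HSblock}
\|\Pi_mB\Pi_M\|_\HS\leq C2^{-\kappa(M-m)}b_m^*,\qquad\|\Pi_mB_2\Pi_M\|_\HS\leq C\eta_M2^{-\kappa(M-m)}b_m^* .
\end{equation}
\end{lem}

\Proof For fixed $t$, the fields \eqref{poisson} are orthogonal in $L^2(dx)$, and $|\mc Pe_k|^2=2|k|e^{-2|k|t}$. Hence $\|t^{\pm\kappa}\mc P\Pi_m\|\leq C2^{\mp\kappa m}$. For the same reason
\[\eta_M:=2^{\kappa M}\big\|t^\kappa|V|\mc P\Pi_M\big\|\]
is bounded, and it tends to $0$ in the symmetric case by Lemma \ref{Vbound}. By Lemma \ref{schur},
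\[\|\Pi_mB\Pi_M\|\leq\|t^{-\kappa}\mc P\Pi_m\|\,\|t^\kappa(1-VZ)V\mc P\Pi_M\|\leq C2^{\kappa m}\eta_M2^{-\kappa M}.\]
If $b$ is subexponential, Lemma \ref{Vbound} gives
\[\big\|t^{-\kappa}|V|\mc P\Pi_m\big\|_\HS^2\leq C4^m\int_0^\infty t^{-2\kappa}e^{-2^mt}\|V(\cdot,t)\|_{L^2}^2\,dt\leq C(2^{\kappa m}b_m^*)^2 .\]
The first bound in \eqref{HSblock} now follows from
\[\|\Pi_mB\Pi_M\|_\HS\leq\|t^{-\kappa}V\mc P\Pi_m\|_\HS\,\|t^\kappa(1-ZV)\mc P\Pi_M\| .\]
Since $\det(1+V)=1$, we have $|\operatorname{tr}V|=|\det V|\leq|V|^2$. So both terms of $B_2$ carry a factor $|V|$ on each side, and the same estimate gains the factor $\eta_M$.
\qed\medskip

We can now compare $b$ and $d$. Put $\eps_m=[\hat f_0]_m$, which is a square summable sequence.

\begin{prop}\label{twosided}
The sequence $d$ is subexponential if and only if $b$ is. In that case
\[d_p\leq Cb_p^*,\qquad b_p\leq C(d_p^*+\eps_p^*).\]
\end{prop}

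\Proof Suppose that $b$ is subexponential, and let $2^p\leq\la\leq2^{p+1}$. By \eqref{ujk}, any self-adjoint $Q$ satisfies
\begin{equation}\label{commblock}
\|[Q,U_\la]\|_\HS\leq C\sum_{m\leq M}\min(1,2^{M-p},2^{p-m})\,\|\Pi_mQ\Pi_M\|_\HS .
\end{equation}
For $Q=B$, \eqref{HSblock} bounds the general term by $C2^{-(\kappa-a)\Lambda}b_p^*$, where $\Lambda$ is the diameter of $\{m,M,p\}$. Summing, we get $d_p\leq Cb_p^*$.

Conversely, suppose that $d$ is subexponential. Lemma \ref{commutator} gives $\beta_M(B)\leq C(M+1)d_M$. By Lemma \ref{trace}, $b$ is subexponential, so $b^*$ is finite and \eqref{HSblock} applies. Fix an integer $N\geq1$. Use Lemma \ref{commutator} for the terms of $\beta_M(B)$ with $m>M-N$, and \eqref{HSblock} for the others. This gives
\[\beta_M(B)\leq CNd_M+C2^{-\kappa N/2}b_M^* ,\]
with $C$ independent of $N$. By Lemma \ref{trace} again,
\[b_p\leq\eps_p^*+CNd_p^*+C2^{-\kappa N/2}b_p^* .\]
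The right side changes by a factor at most $2^a$ when $p$ changes by $1$, and it is at least $2^{-a(p+1)}$. It therefore bounds $b_p^*$ as well. For $N$ large, the last term is absorbed by the left side.
\qed\medskip

For $f\in L^2(dx)$ let $\mc E_s(f)=s\sum_{n\neq0}|n|^{1-s}|\hat f(n)|^2$. For $0<s\leq a$ we have
\[\mc E_s(w)\asymp s\sum2^{-sm}b_m^2,\qquad\cjg\delta\cjd_s\asymp s\sum2^{-sm}d_m^2 .\]
So, when $b$ is subexponential, Proposition \ref{twosided} and \eqref{envelope} give
\begin{equation}\label{abel}
\cjg\delta\cjd_s\leq C(\mc E_s(w)+s),\qquad\mc E_s(w)\leq C(\cjg\delta\cjd_s+s).
\end{equation}
In the symmetric case these bounds become an asymptotic equality.

\begin{prop}\label{exact}
If $\om$ is symmetric and $b$ is subexponential, then as $s\downarrow0$
\[\cjg\delta\cjd_s=\frac{\pi^2-4}8\,\mc E_s(w)+o\big(1+\mc E_s(w)\big).\]
\end{prop}

\Proof Call a sequence $z_p$ \emph{negligible} if $z_p=o(1+b_p^*)$ as $p\to\infty$. By \eqref{envelope}, such a sequence satisfies
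\begin{equation}\label{negligible}
s\sum2^{-sp}z_p^2=o(1+\mc E_s(w)).
\end{equation}

A real symmetric trace-free matrix $V_0$ satisfies $V_0\xi\cdot\bar\xi=0$ for $\xi=(\pm i,-1)$. So \eqref{poisson} shows that $(B_1)_{jk}=0$ for $jk>0$. For $jk<0$ we have $|j|+|k|=|j-k|$, and $|jk|^{-1/2}(B_1)_{jk}$ depends only on $j-k$. We can thus write
\[(B_1)_{jk}=\frac{2|jk|^{1/2}}{|j-k|-1}\,y_{j-k}\qquad(jk<0).\]
With $y_{\pm1}=0$, this normalization gives $\tau_n(B_1)=y_n$. By \eqref{wtau}, $\hat w-y=\tau(B_2)+\hat f_0$. By \eqref{taubound} and \eqref{HSblock}, the sequence $[\hat w-y]_p$ is negligible. Hence
\begin{equation}\label{yw}
s\sum|n|^{1-s}|y_n|^2=\mc E_s(w)+o(1+\mc E_s(w)).
\end{equation}

Next put
\[\tilde\delta(\la):=\frac18\|[B_1,U_\la]\|^2_\HS=\sum_{|n|\geq2}\frac{n^2|y_n|^2}{(|n|-1)^2}\sum_{\substack{j,k\geq1\\ j+k=|n|}}\frac{2\la^2jk}{(j^2+\la^2)(k^2+\la^2)} .\]
For $2^p\leq\la\leq2^{p+1}$, \eqref{commblock} and \eqref{HSblock} give $\|[B,U_\la]\|_\HS\leq Cb_p^*$ and $\|[B_2,U_\la]\|_\HS=o(b_p^*)$. By the last part of Lemma \ref{commutator}, the supremum of $|\delta^{1/2}-\tilde\delta^{1/2}|$ over this interval is negligible. Moreover $\tilde\delta(\la)\leq4\la^2\tilde\delta(1)$ for $\la\leq1$. Using \eqref{abel} and \eqref{negligible}, we deduce
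\begin{equation}\label{dd}
\cjg\delta\cjd_s=s\int_0^\infty\tilde\delta(\la)\la^{-s-1}d\la+o(1+\mc E_s(w)).
\end{equation}

Rescaling $\la$ by $|n|$ in each term, the last integral equals $\sum_{|n|\geq2}c(|n|,s)|n|^{1-s}|y_n|^2$, where
\[c(n,s)=\frac n{(n-1)^2}\sum_{j=1}^{n-1}\psi_s\Big(\frac jn\Big),\qquad\psi_s(u)=\int_0^\infty\frac{2u(1-u)\la^{1-s}\,d\la}{(u^2+\la^2)((1-u)^2+\la^2)} .\]
For $0\leq s\leq\frac12$ we have $\psi_s(u)\leq C(u(1-u))^{1/2}$, so $\psi_s(u)$ is continuous on $[0,\frac12]\times[0,1]$. Thus $c(n,s)$ is bounded. As $n\to\infty$ and $s\to0$, it tends to
\[\int_0^1\psi_0(u)\,du=\int_0^1\frac{2u(1-u)}{2u-1}\log\frac u{1-u}\,du=\frac12\int_0^1\Big(\frac1v-v\Big)\log\frac{1+v}{1-v}\,dv .\]
Expanding the logarithm, this is
\[\sum_{k\geq0}\Big(\frac1{(2k+1)^2}-\frac1{(2k+1)(2k+3)}\Big)=\frac{\pi^2}8-\frac12 .\]
We conclude by \eqref{yw} and \eqref{dd}.
\qed\medskip

We now drop the standing assumption on $\om$ and prove the first three theorems, by applying the above to each component $\Sigma_j$. We write $\mc E_s(f)$ also for the sum over the components. Karamata's Tauberian theorem and its Abelian converse \cite[Ch. V]{Wi}, applied to the non-decreasing function $u\mapsto E_f(e^u)$, state that for $0\leq c<\infty$
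\begin{equation}\label{karamata}
\lim_{s\downarrow0}\mc E_s(f)=c\iff\lim_{N\to\infty}\frac{E_f(N)}{\log N}=c .
\end{equation}

\textsl{Proof of Theorem \ref{cutoff}}: The inequality follows from \eqref{Ddelta} and $\delta_j\geq0$. For the same reason, $\liminf D_\om>0$ if and only if all the $\delta_j$ are bounded on $[1,\infty)$, and $D_\om\to\ell_\om\mc I(\bar X)$ if and only if they all tend to $0$. Also, $E_\om(2N)-E_\om(N)$ is bounded, or tends to $0$, if and only if the same is true of $b$ on each component.

If the $\delta_j$ are bounded, then $\om$ is quasisymmetric by Lemma \ref{doubling}. For quasisymmetric $\om$, Lemma \ref{commutator} and Proposition \ref{twosided} show that $\delta$ is bounded, or tends to $0$, if and only if the same is true of $b$. This proves (ii) and the necessity in (i).

It remains to see that $b_m\to0$ forces $\om$ to be quasisymmetric. By \eqref{modulus},
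\[\frac1{|J|^2}\int_J\int_J|w(x)-w(y)|^2dx\,dy\to0\]
uniformly as $|J|\to0$, so $w$ has vanishing mean oscillation. Let $w_J$ be its mean on $J$. The John--Nirenberg inequality \cite[Ch. VI]{Ga} gives $|J|^{-1}\int_J|e^{w-w_J}-1|\to0$ uniformly, so $\om$ is even symmetric.
\qed\medskip

\textsl{Proof of Theorem \ref{zeta}}: The inequality follows from \eqref{master}. Let $\om$ be quasisymmetric. By Proposition \ref{reduction} and Lemma \ref{commutator}, $\om$ is regular if and only if $d$ is subexponential on each component. By Proposition \ref{twosided}, this holds if and only if $b$ is subexponential on each component. Both conditions of the theorem imply this, so we may assume it.

By \eqref{master}, the limit \eqref{defdet} is $\ell_\om\mc I(\bar X)$ if and only if all the $\cjg\delta_j\cjd_s$ tend to $0$. By \eqref{abel} and \eqref{karamata}, this is equivalent to $E_\om(N)=o(\log N)$. The last assertion is proved in the Appendix.
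\qed\medskip

\textsl{Proof of Theorem \ref{anomaly}}: As before, we may assume that $\om$ is regular. Then \eqref{master} and Proposition \ref{exact} give
\begin{equation}\label{final}
-\frac{\zeta_\om(s)+1}s=\log\big(\ell_\om\mc I(\bar X)\big)-\Big(\frac{\pi^2-4}{16}+o(1)\Big)\mc E_s(\om)+o(1).
\end{equation}
The left side has a finite limit if and only if $\mc E_s(\om)$ does, and we conclude by \eqref{karamata}.
\qed

\section{Dirichlet-to-Neumann for $C^1$ domains}

\textsl{Proof of Theorem \ref{C1}}: Let $X$ be a circle domain conformal to $\Omega$, and let $\mu$ be the arclength of $\pl\Omega$, transported to $\pl\bar X$. For each boundary curve, let $\Psi$ be a Riemann map onto the side of the curve which contains $\Omega$. It is defined on the unit disc for the outer curve, and on the exterior of the disc, with $\Psi(\infty)=\infty$, for the others. By Schwarz reflection, the angle $\theta$ of this disc is an analytic coordinate on the corresponding circle of $\pl\bar X$. We may therefore choose the smooth conformal metric $\bar g$ so that $d\ell=d\theta$. Then $\om=\log|\Psi'|$.

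By Lindel\"of's theorem \cite[Th. 3.2]{Po}, $\arg\Psi'$ extends continuously to the circle, where it equals $\vartheta(x)+x-\theta$ up to a constant. Hence, modulo constants,
\begin{equation}\label{conjugate}
Hw=\pm i(\vartheta+f_1),\qquad f_1=x-\theta .
\end{equation}
Being conjugate to a continuous function, $w$ has vanishing mean oscillation in the variable $\theta$ \cite[Ch. VI]{Ga}. By the John--Nirenberg inequality, $e^w\in L^1(d\theta)$ and the homeomorphism $\varphi^{-1}$ is symmetric. Symmetric homeomorphisms form a group \cite{GS}, so $\om$ is symmetric and Section 3 applies. Note that $f_1\in\mc H$, because $dx/d\theta\in H^{-1/2}(d\theta)$. Also $\varphi'\in L^2(dx)$, so
\[H^{1/2-a}(dx)\subset L^4(dx)\subset L^2(d\theta).\]

By \eqref{opblock} and $a<\kappa$, the operator $B$ extends boundedly to $H^{1/2-a}(dx)/\cc$. The identity $H=H_0(1+B)$ of \eqref{symplectic} extends to this space, by density and the above inclusions. Hence, if $[\hat f]$ is subexponential, then $Hf\in L^2(dx)$ and
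\[\big|[\widehat{Hf}]_m-[\hat f]_m\big|\leq\sum_M\|\Pi_mB\Pi_M\|\,[\hat f]_M=o\big([\hat f]_m^*\big).\]
We apply this to $f=w$ and to $f=\vartheta+f_1$. By \eqref{conjugate}, $[\hat\vartheta]$ is subexponential if and only if $b$ is, and in that case $[\hat\vartheta]_m-b_m$ is negligible. The same argument applies with the weights $|n|^{1-s}$ in place of $|n|$, since $H_0$ preserves the moduli of Fourier coefficients. So \eqref{negligible} gives
\[\mc E_s(\vartheta)=\mc E_s(w)+o(1+\mc E_s(w)).\]
Thus \eqref{final} holds with $\vartheta$ in place of $\om$, and we conclude by \eqref{karamata}.
\qed

\section{Appendix: two examples}

We first compute the anomaly for a lacunary series. Let $c\geq0$ and $l_0\geq1$, and put
\[\vartheta(x)=c\sum_{l\geq l_0}2^{-l/2}\cos(2^lx),\qquad z(x)=\int_0^xe^{i(y+\vartheta(y))}dy .\]
The Weierstrass function $\vartheta$ is of class $C^{1/2}$. Since $z'(x+\pi)=-z'(x)$, the curve $z$ is closed, of length $2\pi$. For $l_0$ large it is $C^1$-close to a circle, so it bounds a Jordan domain $\Omega$ of class $C^{1,1/2}$. Each term of the series contributes $c^2/2$ to $E_\vartheta$, hence $\mc E(\vartheta)=c^2/(2\log2)$. Theorem \ref{C1} gives
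\[\frac{{\det}'(\mc N_\Omega)}{\ell(\pl\Omega)}=\exp\Big(-\frac{(\pi^2-4)\,c^2}{32\log2}\Big),\]
which takes every value in $(0,1]$. Taking the same series for $w$, up to an additive constant, shows by Theorem \ref{anomaly} that conformal invariance fails on every surface for factors of class $C^{1/2}$.
\medskip

We now show that the criterion of Theorem \ref{zeta} fails without quasisymmetry. For $l\geq l_0$, with $l_0$ large, set
\[n_l=4^l,\quad m_l=\frac{n_l}{\sqrt l},\quad r_l=e^{-n_l},\quad w_l(x)=2\min\Big(m_l,\ \log^+\frac{r_l}{|x-2^{-l}|}\Big).\]
The $w_l$ have disjoint supports. The integral of $e^{w_l}$ over the support of $w_l$ is $4r_le^{m_l}-2r_l$, which is summable. Let $w=\sum w_l+\mathrm{const}$, normalized by $\int e^wdx=2\pi$. Then $\varphi'=e^w$ defines a boundary factor $\om=-w$ on the disc.

As in Lemma \ref{doubling}, $\|w_l\|_0^2\leq2m_l$. Also $\|w_l\|_{L^2}^2\leq Cr_l$. Splitting the sum at $n_l=2\log N$, we get
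\[E_\om(N)^{1/2}\leq C\sum_l\min(m_l,Nr_l)^{1/2}=o\big((\log N)^{1/2}\big).\]
So $\om$ satisfies the criterion.

On the other hand, let $2r_l\leq t\leq r_le^{m_l/2}$. Let $J_2$ be the arc of length $t$ centred at $2^{-l}$, and $J_1$ an adjacent arc of the same length. All the $w_k$ vanish on $J_1$, so $\nu(J_2)/\nu(J_1)\geq e^{m_l/2}$. By Lemma \ref{doubling},
\[2\delta(\la)\geq\log m_l-C\qquad\text{for }e^{n_l-m_l/2}\leq\la\leq\tfrac12e^{n_l}.\]
For $1/n_{l+1}\leq s\leq1/n_l$ and $l$ large, it follows that
\[\cjg\delta\cjd_s\geq C^{-1}\,\frac{m_l\log m_l}{n_l}\geq C^{-1}\sqrt l .\]
Thus $\cjg\delta\cjd_s\to\infty$ as $s\downarrow0$. By Proposition \ref{reduction}, either $\om$ is not regular or ${\det}'(\mc N_\om)=0$. In both cases the determinant formula fails, although $E_\om(N)=o(\log N)$.

\end{document}
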